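# Sharp remainders in the first order expansion of convex regularized estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec and Kuchibhotla approximate a convex regularized estimator $\hat\beta$ by the minimizer $\eta$ of a quadratic surrogate. At estimation rate $r$, their remainder has order $r^{3/2}$. It improves to $r^2$ if $\hat\beta-\eta$ is known to lie in a low-complexity set. For non-quadratic losses both bounds carry an extra factor $1+r^3\sqrt n$. We remove this factor under their assumptions. We then prove the rate $r^2$ for every convex penalty, with no hypothesis on $\hat\beta-\eta$, in linear and logistic regression with Gaussian design. For linear images of designs with independent coordinates, and independent noise, we lose one logarithm. Finally, we show that the exponent $3/2$ is optimal for general sub-Gaussian designs.

## 1. Setting and previous results

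Let $(X_i,Y_i)_{i\le n}$ be iid with $X_i\in\mathbb R^p$. Fix $\beta^*\in\mathbb R^p$, a loss $\ell(y,t)$, and a proper closed convex penalty $h$. Primes on $\ell$ denote derivatives in $t$. Put
$$\xi_i=-\ell'(Y_i,X_i^\top\beta^*),\qquad a_i=\ell''(Y_i,X_i^\top\beta^*),\qquad z=\frac1n\sum_i\xi_iX_i,\qquad K=\mathbb E[a_1X_1X_1^\top].$$
Write $|\cdot|$ for the Euclidean norm and $\|u\|_K=|K^{1/2}u|$. The estimator and its first order expansion are
$$\hat\beta\in\arg\min_\beta\ \frac1n\sum_i\ell(Y_i,X_i^\top\beta)+h(\beta),\qquad 
\eta=\arg\min_\beta\ \tfrac12\|\beta-\beta^*\|_K^2-\langle z,\beta-\beta^*\rangle+h(\beta).$$
Throughout we make the assumptions of Bellec and Kuchibhotla [BK].

**(A)** $X_1$ is centered with covariance $\Sigma\succ0$, and $\mathbb Ee^{\langle u,X_1\rangle}\le e^{L^2\|u\|_\Sigma^2/2}$ for all $u$. The function $\ell''(y,\cdot)$ is $B$-Lipschitz, $|\ell''|\le B_2$, and $\Sigma\preceq B_3K$.

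For a deterministic set $T\subset\mathbb R^p$ and $g\sim N(0,I_p)$, let
$$r_n=\frac1{\sqrt n}\,\mathbb E\sup_{u\in T\setminus\{0\}}\frac{|\langle g,\Sigma^{1/2}u\rangle|}{\|u\|_\Sigma},\qquad \mathcal E=\|\hat\beta-\beta^*\|_K+\|\eta-\beta^*\|_K .$$
Fix $r$ with $\max(r_n,n^{-1/2})\le r\le1$, and put $k=nr^2$. The smallest admissible $r$ is of order $r_n$. For an $s$-sparse Lasso problem with restricted eigenvalue of order one, one can take $k\asymp s\log(ep/s)$.

The constants $c,C$ and those hidden in $\lesssim$ depend only on $L,B_2,B_3$. "With high probability" (w.h.p.) means with probability at least $1-Ce^{-ck}$.

The main theorem of [BK] (Theorem 2.1) states that, outside an event of probability $Ce^{-ck}+Cn^{-c}$, the inclusion
$$\hat\beta-\beta^*\in T,\qquad \eta-\beta^*\in T\tag{H}$$
implies
$$\|\hat\beta-\eta\|_K\lesssim r^{1/2}\mathcal E+B^{1/2}(1+r^3\sqrt n)\,\mathcal E^{3/2}.\tag{1}$$
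If also $\hat\beta-\eta\in T$, then
$$\|\hat\beta-\eta\|_K\lesssim r\mathcal E+B(1+r^3\sqrt n)\,\mathcal E^2.\tag{2}$$

These bounds have two limitations.

* Suppose $B\asymp1$ and $\mathcal E\asymp r$, as in logistic regression. The orders $r^{3/2}$ and $r^2$ then require $k\lesssim n^{2/3}$. Neither bound is $o(\mathcal E)$ unless $k=o(n^{3/4})$.
* The hypothesis $\hat\beta-\eta\in T$ is verified in [BK] only for the penalized Lasso and Group-Lasso, by proving that both estimators are sparse. Even the constrained Lasso is covered only by (1).

To my knowledge, (1) and (2) remain the best bounds for general convex penalties. Earlier, Javanmard and Montanari [JM, Theorem 5.1] obtained the squared rate for the least squares Lasso with Gaussian design, under further conditions on $\Sigma$. Fisher expansions such as [S] concern smooth penalties. Exact high-dimensional asymptotics [CMW, H, HS, ZLTL] compare risks or distributions with those of a Gaussian surrogate, rather than bounding $\hat\beta-\eta$ on the same sample.

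## 2. New results

**Theorem 1.** Under (A), w.h.p., (H) implies
$$\|\hat\beta-\eta\|_K\lesssim r^{1/2}\mathcal E+B\mathcal E^2 .$$
If also $\hat\beta-\eta\in T$, then $\|\hat\beta-\eta\|_K\lesssim r\mathcal E+B\mathcal E^2$.

So the factor $1+r^3\sqrt n$ disappears, and $\mathcal E^{3/2}$ improves to $\mathcal E^2$. When $\mathcal E\lesssim r$, the expansion holds in the whole range $k=o(n)$.

Our main result removes the hypothesis $\hat\beta-\eta\in T$. It uses the following condition.

**(G)** $X_i=\Theta(U_i,Z_i)$ for a $p\times p$ matrix $\Theta$ with $\Theta\Theta^\top=\Sigma$. Here $U_i\in\mathbb R^m$ with $0\le m\le k$, and $Z_i\sim N(0,I_{p-m})$ is independent of $(U_i,\xi_i,a_i)$.

For a Gaussian design with any covariance, (G) holds with $m=1$ in every single-index model with index $X_i^\top\beta^*$. It holds with $m=0$ if $Y_i-X_i^\top\beta^*$ is independent of $X_i$ and the loss is a function of $y-t$. Define
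$$\hat\sigma^2=\frac1n\sum_i\xi_i^2,\qquad \Delta=\frac1{\hat\sigma}\Big|\frac1n\sum_ia_i\xi_iU_i\Big|\qquad(\Delta=0\text{ if }m=0).$$

**Theorem 2.** Assume (A) and (G), and let $h$ be any proper closed convex penalty. W.h.p., (H) and $\hat\sigma>0$ imply
$$\|\hat\beta-\eta\|_K\lesssim\big(r+\sqrt{r\Delta}\big)\,\mathcal E+\big(B+\hat\sigma^{-1}\big)\,\mathcal E^2 .$$

**Corollary.** Assume (A), $X_i\sim N(0,\Sigma)$ and $p\ge2$.

(a) In the logistic model with logistic loss, w.h.p. (H) implies $\|\hat\beta-\eta\|_K\lesssim r\mathcal E+\mathcal E^2$.

(b) In the linear model with noise independent of the design, let $\hat\beta$ be a least squares estimator over any closed convex set $\mathcal C\ni\beta^*$. Take $T=\mathcal C-\beta^*$. If $r\le c$, then w.h.p. $\|\hat\beta-\eta\|_\Sigma\lesssim\hat\sigma r^2$.

For the constrained Lasso of [BK, §3.1], with restricted eigenvalue of order one, (b) improves the remainder from $(s\log(ep/s)/n)^{3/4}$ to $s\log(ep/s)/n$. Theorem 2 also applies to the penalized Lasso and Group-Lasso cones of [BK, §3]. It needs neither sparsity of $\hat\beta$ nor a bound on $\|\Sigma\|_{op}$.

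The order $r^2$ cannot be improved. Take ordinary least squares with standard Gaussian design and noise, and $1\ll p\ll n$, so that $r^2\asymp p/n$. Given the design, $\hat\beta-\eta=(\hat\Sigma^{-1}-I)z$ is a centered Gaussian vector, where $\hat\Sigma$ is the sample covariance. Its mean squared norm is $n^{-1}\operatorname{tr}[(\hat\Sigma-I)^2\hat\Sigma^{-1}]\asymp p^2/n^2$.

Gaussianity can be replaced by the following condition.

**(I)** $X_i=\Theta Z_i$ with $\Theta$ as above, where $Z_i$ has independent coordinates and is independent of $(\xi_i,a_i)$. Also $\sigma^2=\mathbb E\xi_1^2\in(0,\infty)$ and $\sigma\le L\,\mathbb E|\xi_1|$.

**Theorem 3.** Assume (A) and (I), and let $h$ be any proper closed convex penalty. Fix $R\ge\sigma r$ and $\alpha\in(0,1)$. With probability at least $1-\alpha-C/n-Ce^{-ck}$, (H) and $\mathcal E\le R$ imply
$$\|\hat\beta-\eta\|_K\lesssim\Big(B+\frac{\log(3np)}{\alpha\sigma}\Big)R^2 .$$

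Under (A) alone, the term $r^{1/2}\mathcal E$ in Theorem 1 is attained.

**Theorem 4.** Let $\epsilon=\epsilon_n\to0$ with $n\epsilon^3\to\infty$. There are least squares problems satisfying (A), with $\Sigma=I$, $L=\sqrt2$, $\beta^*=0$ and $h(0)=0$, and sets $T$ with $r_n\lesssim\epsilon$, such that the following hold. With probability tending to one, (H) holds and $2\epsilon\le\mathcal E\le4\epsilon$. Moreover,
$$|\hat\beta-\eta|=\big(\tfrac14+o_P(1)\big)\epsilon^{3/2}.$$
This occurs in each of two settings:

(a) the design has iid Rademacher entries, the noise is bounded, symmetric and independent of it, and $p=4^n+2$;

(b) $p=n+2$, and $\beta^*$ is the best linear predictor.

Example (a) satisfies (I), so some dependence on $p$ in Theorem 3 is necessary. The penalties in Theorem 4 are built for the purpose. I do not claim that the factor $\log(3np)/\alpha$ is optimal, or that the exponent $3/2$ is sharp when $r\lesssim n^{-1/3}$.

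**Method.** The difference $\hat\beta-\eta$ is governed by the set of near-minimizers of the surrogate. We show that this random set has small Gaussian width, even when $T-T$ does not at the relevant scale. The set depends on the data only through $z$, and we decouple it from the empirical Hessian.

## 3. Preliminaries

Replace $X_i$ by $\Theta^{-1}X_i$ and $\beta$ by $u=\Theta^\top(\beta-\beta^*)$, taking $\Theta=\Sigma^{1/2}$ for Theorem 1. Then $\Sigma=I$ and $B_3^{-1}I\preceq K\preceq B_2I$. Let $\hat u$ and $u_0$ correspond to $\hat\beta$ and $\eta$, and let $H$ be the penalty in the variable $u$. Thus $\mathcal E\asymp|\hat u|+|u_0|$.

Let $X$ be the design matrix, and put
$$A=\operatorname{diag}(a_i),\qquad Q=n^{-1}X^\top AX-K,\qquad G(u)=\tfrac12\|u\|_K^2+H(u).$$
On $\mathbb R^n$ write $\langle x,y\rangle_n=\langle x,y\rangle/n$, with norm $\|\cdot\|_n$. The Gaussian width of $V$ is $w(V)=\mathbb E_g\sup_{v\in V}\langle g,v\rangle$.

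Let $S$ be the closed convex hull of $\{\pm u/|u|:u\in T\setminus\{0\}\}$. It is symmetric, lies in the unit ball $\mathbb B$, and satisfies $w(S)\le\sqrt k$. Every $u\in T$ lies in $|u|S$.

Call a random vector $W$ *$\kappa$-sub-Gaussian* if $\|\langle W,x\rangle\|_{\psi_2}\le\kappa|x|$ for all $x$. We use two standard consequences of generic chaining and the majorizing measure theorem. In both, $V$ is bounded and contains $0$.

**Fact 1** [V, §§8.5–8.6]. If $W$ is $\kappa$-sub-Gaussian, then $\mathbb E\sup_V|\langle W,v\rangle|\lesssim\kappa w(V)$. With probability at least $1-2e^{-t}$,
$$\sup_V|\langle W,v\rangle|\lesssim\kappa\big(w(V)+\sqrt t\,\sup_V|v|\big).$$

**Fact 2** [D, Theorem 5.5]. Let $W_1,\dots,W_n$ be iid and $\kappa$-sub-Gaussian. Suppose $V\subset\mathbb B$ and $w(V)^2\le t\le n$. With probability at least $1-3e^{-t}$,
$$\sup_V\Big|\frac1n\sum_i\langle W_i,v\rangle^2-\mathbb E\langle W_1,v\rangle^2\Big|\lesssim\kappa^2\sqrt{t/n}.$$

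Taking $W_i=\sqrt{(a_i)_\pm}\,X_i$, Fact 2 gives $\sup_V|v^\top Qv|\lesssim\sqrt{t/n}$.

## 4. Reduction to one bilinear term, and proof of Theorem 1

Let $D(u)=G(u)-G(u_0)-\langle z,u-u_0\rangle$ be the excess value of the surrogate. By strong convexity, $D(u)\ge\frac12\|u-u_0\|_K^2$.

**Lemma 1.** W.h.p.,
$$\sup_{\theta,\theta'\in S}|\theta^\top Q\theta'|\lesssim r,\tag{3}$$
and (H) implies
$$D(\hat u)\le|u_0^\top Q(\hat u-u_0)|+C(r\mathcal E+B\mathcal E^2)^2.\tag{4}$$

*Proof.* Fact 2 with $V=S$ and $t=k$ gives (3) by polarization, since $(\theta\pm\theta')/2\in S$.

*Quadratic terms.* Put $v=\hat u-u_0$ and $\mathcal E_0=|\hat u|+|u_0|$. Under (H), $v\in\mathcal E_0S$. For a small constant $\delta$, apply Fact 2 to $\mathbb B\cap(\delta/r)S$ with $t=\delta^2n$. This set contains $v/\max(|v|,r\mathcal E_0/\delta)$. For $\delta$ small enough we get, w.h.p.,
$$|v^\top Qv|\le\tfrac14\|v\|_K^2+Cr^2\mathcal E^2,\qquad \|Xv\|_n\lesssim|v|+r\mathcal E.\tag{5}$$

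*The Taylor remainder.* The gradient of the empirical loss at $\hat u$ is $-z+(K+Q)\hat u+X^\top q/n$, where by (A)
$$|q_i|\le\min\{B(X_i^\top\hat u)^2,\ 2B_2|X_i^\top\hat u|\}.$$
We split the coordinates by size, as in [M]. Let $\mathcal Y_j$ be the set of $j$-sparse vectors in the unit ball of $\mathbb R^n$. By Chevet's inequality [V, §8.7], the set $\{y\theta^\top:y\in\mathcal Y_j,\theta\in S\}$ has width $\lesssim\sqrt k+\sqrt{j\log(en/j)}$. As a vector in $\mathbb R^{np}$, $X$ is $C$-sub-Gaussian.

Apply Fact 1 with $t=k+j$ and take a union bound over $j$. W.h.p., for all $\theta\in S$ and $j\le n$, the decreasing rearrangement $x^*$ of $(|X_i^\top\theta|)_i$ satisfies
$$\sum_{i\le j}(x_i^*)^2\lesssim k+j\log(en/j).$$
Let $j_0$ be the largest $j\le n$ with $j\log(en/j)\le k$, or $0$ if there is none. Then $\sum_{i\le j_0}(x_i^*)^2\lesssim k$. For $j>j_0$ we have $(x_j^*)^2\lesssim\log(en/j)$, so $\sum_{j>j_0}(x_j^*)^4\lesssim n$.

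Take $\theta=\hat u/|\hat u|$. Use the linear bound on $q_i$ for the $j_0$ largest coordinates and the quadratic bound for the others. This gives
$$\|q\|_n\lesssim r\mathcal E+B\mathcal E^2.\tag{6}$$

*Optimality.* The negative gradient at $\hat u$ is a subgradient of $H$, so
$$H(\hat u)-H(u_0)\le\langle z,v\rangle-\hat u^\top(K+Q)v-\langle q,Xv\rangle_n.$$
Substituting in the definition of $D$,
$$D(\hat u)\le-u_0^\top Qv-\tfrac12\|v\|_K^2-v^\top Qv-\langle q,Xv\rangle_n.$$
Now (5), (6) and Young's inequality give (4). ∎

**Proof of Theorem 1.** Under (H), (3) gives $|u_0^\top Qv|\lesssim r\mathcal E^2$. If also $v\in T$, it gives $|u_0^\top Qv|\lesssim r\mathcal E|v|$. Insert these bounds in (4) and use $D(\hat u)\ge\frac12\|v\|_K^2$. ∎

## 5. Near-minimizers of the surrogate

Let $R>0$ be such that $G$ is finite somewhere on $RS$. Define
$$F_R(y)=\max_{u\in RS}\{\langle y,u\rangle-G(u)\},\qquad D_y(u)=F_R(y)+G(u)-\langle y,u\rangle\quad(u\in RS).$$
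The function $F_R$ is convex. Its gradient is the maximizer $P_R(y)\in RS$, which is $B_3$-Lipschitz in $y$. Also $D_y(u)\ge\frac12\|u-P_R(y)\|_K^2$. If $u_0\in RS$, then $P_R(z)=u_0$ and $D_z=D$ on $RS$.

For $\rho>0$ let
$$V(y,\rho)=\{u-P_R(y):u\in RS,\ D_y(u)\le\rho^2\}.$$
This set contains $0$ and lies in $2RS\cap C\rho\mathbb B$. We use two further properties. First, by the definition of $F_R$,
$$\langle y',u\rangle\le F_R(y+y')-F_R(y)+D_y(u)\qquad(u\in RS,\ y'\in\mathbb R^p).\tag{7}$$
Second, let $u\in RS$ with $D_y(u)<\infty$. By convexity, $(u-P_R(y))/\max(1,D_y(u)/\rho^2)\in V(y,\rho)$. So for any linear functional $\varphi$,
$$\sup_{V(y,\rho)}|\varphi|\le\tfrac12\rho^2\quad\Longrightarrow\quad|\varphi(u-P_R(y))|\le\tfrac12\max\{\rho^2,D_y(u)\}.\tag{8}$$

By (7), the width of $V(y,\rho)$ is controlled by how much $F_R$ grows when noise is added to $y$. The next lemma bounds this growth at a Gaussian point, quadratically in the noise level and independently of the dimension. It is an exponential tail bound for smoothed degrees of freedom; compare the variance bounds in [BZ]. The proof uses the classical change of variables formula for Gaussian measure.

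**Lemma 2.** Let $\Phi:\mathbb R^d\to\mathbb R$ be convex, with $\Lambda$-Lipschitz gradient taking values in a compact convex set $\mathcal K$. Let $g,g'$ be independent standard Gaussian vectors, and let $\tau,\lambda,t>0$. With probability at least $1-e^{-t}$ over $g$,
$$\mathbb E_{g'}\Phi(g+\tau g')-\Phi(g)\le\frac{\tau^2\Lambda}{2\log(1+\lambda\Lambda)}\Big[t+\sup_{x\in\lambda\mathcal K}\big(\langle g,x\rangle+\tfrac12|x|^2\big)\Big].$$

*Proof.* Mollification preserves the hypotheses and converges uniformly. By Fatou's lemma we may therefore assume that $\Phi$ is smooth. Set
$$\Psi(x)=\tau^{-2}\int_0^{\tau^2}\mathbb E\,\Phi(x+\sqrt s\,g')\,ds.$$
Then $\nabla\Psi\in\mathcal K$ and $0\preceq\nabla^2\Psi\preceq\Lambda I$. By the heat equation, the left side of the claim equals $\frac{\tau^2}2\operatorname{tr}\nabla^2\Psi(g)$.

The map $x\mapsto x+\lambda\nabla\Psi(x)$ is the gradient of a strongly convex function, and is a diffeomorphism of $\mathbb R^d$. Changing variables in the Gaussian integral gives
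$$\mathbb E\Big[\det(I+\lambda\nabla^2\Psi(g))\exp\big(-\langle g,\lambda\nabla\Psi(g)\rangle-\tfrac12|\lambda\nabla\Psi(g)|^2\big)\Big]=1.$$
By Markov's inequality, with probability at least $1-e^{-t}$, the quantity $\log\det(I+\lambda\nabla^2\Psi(g))$ is at most the square bracket in the statement. Concavity of the logarithm, applied to each eigenvalue, gives
$$\log\det(I+\lambda\nabla^2\Psi)\ge\Lambda^{-1}\log(1+\lambda\Lambda)\operatorname{tr}\nabla^2\Psi.$$
The claim follows. ∎

## 6. Proof of Theorem 2 and the Corollary

If $m=p$, apply Theorem 1 with $T=\mathbb R^p$. So assume $m<p$. Write $u=(u_U,u_Z)$, and let $V_Z$ denote the projection of a set $V$ on the second block.

Let $\mathcal F_0$ be generated by $(U_i,\xi_i,a_i)_{i\le n}$. Put $e=\xi/|\xi|$ (any fixed unit vector if $\xi=0$) and $g=Z^\top e$. Then $g$ is standard Gaussian and independent of $\mathcal F_0$. Moreover $z=(z_U,sg)$, where $s=\hat\sigma/\sqrt n$ and $z_U$ are $\mathcal F_0$-measurable. Let $\mathcal F_1=\sigma(\mathcal F_0,g)$.

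We work on $\{\hat\sigma>0\}$. A constant $M\ge1$ will be fixed in Step 4. The constants in Steps 1–3 do not depend on it.

**Step 1: growth of $F_R$ at all scales.** Condition on $\mathcal F_0$. For $j\in\mathbb Z$ put $R_j=2^jB_3\hat\sigma r$ and $\nu_j=MR_j/\sqrt n$. Whenever $F_{R_j}$ is defined, apply Lemma 2 to $\Phi(x)=F_{R_j}(z_U,sx)$ with
$$\mathcal K=sR_jS_Z,\quad \Lambda=B_3s^2,\quad \tau=\nu_j/s,\quad \lambda=\frac{\sqrt k}{sR_j},\quad t=(1+|j|)k.$$
Then $\lambda\Lambda=2^{-j}$ and $\lambda\mathcal K=\sqrt k\,S_Z$. The supremum in Lemma 2 does not depend on $j$, and is $\lesssim k$ w.h.p. by Fact 1. Also
$$\sum_je^{-(1+|j|)k}\le3e^{-k},\qquad\frac{1+|j|}{\log(1+2^{-j})}\lesssim(1+2^j)^2.$$
So w.h.p., simultaneously for all these $j$,
$$\mathbb E_{g'}F_{R_j}\big(z+\nu_j(0,g')\big)-F_{R_j}(z)\lesssim\nu_j^2k(1+2^j)^2.\tag{9}$$

**Step 2: the width of the near-minimizers.** Suppose $0\ne u_0\in|u_0|S$. Choose $j$ with $4|u_0|\le R_j<8|u_0|$, and set
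$$R=R_j,\qquad\bar r=(1+2^j)r+\sqrt{r\Delta},\qquad\rho=M\bar rR,\qquad V=V(z,\rho).$$
These objects and $u_0$ are $\mathcal F_1$-measurable. The right side of (9) is at most $\rho^2$. Apply (7) with $y=z$ and $y'=\nu_j(0,g')$, take the supremum over $u\in u_0+V$, and average over $g'$. This gives $\nu_jw(V_Z)\lesssim\rho^2$, that is,
$$w(V_Z)\lesssim\sqrt n\,\bar r\rho.\tag{10}$$

**Step 3: decoupling.** We use Gaussian conditioning, as in [BM] and in the proof of [BK, Proposition 5.1]. Let $\tilde g$ be a standard Gaussian vector independent of the data. The matrix
$$\tilde Z=(I-ee^\top)Z+e\tilde g^\top$$
has iid $N(0,1)$ entries and is independent of $\mathcal F_1$. Put $\tilde X=(U,\tilde Z)$ and $\tilde Q=n^{-1}\tilde X^\top A\tilde X-K$.

With $b=(0,g-\tilde g)$ and $b'=\tilde X^\top Ae$, we have $X=\tilde X+eb^\top$ and
$$n(Q-\tilde Q)=bb'^\top+b'b^\top+(e^\top Ae)\,bb^\top .$$
Here $|b'_U|=\sqrt n\Delta$. Given $\mathcal F_0$, the vectors $b$ and $b'_Z$ are $C$-sub-Gaussian. By Fact 1, w.h.p.,
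$$\sup_S|\langle b,\theta\rangle|\lesssim\sqrt k,\qquad\sup_S|\langle b',\theta\rangle|\lesssim\sqrt k+\sqrt n\Delta.$$
Since $u_0\in RS$ and $V\subset2RS$,
$$\sup_V|u_0^\top(Q-\tilde Q)v|\lesssim r(r+\Delta)R^2\le\bar r^2R^2.\tag{11}$$

Let $\omega$ be an $\mathcal F_1$-measurable unit vector with $(u_0)_Z\in\mathbb R\omega$. Let $\mathcal W=\mathbb R^m\times\mathbb R\omega$, which contains $u_0$. The vector $\zeta=\tilde Z\omega$ is standard Gaussian and independent of $\mathcal F_1$, so the triples $(U_i,\zeta_i,a_i)$ are iid.

By (G), $K$ is block diagonal with second block $(\mathbb Ea_1)I$. Hence the compression of $\tilde Q$ to $\mathcal W$ is $n^{-1}\sum_ia_i(U_i,\zeta_i)(U_i,\zeta_i)^\top$ minus its expectation. Apply Fact 2 in dimension $m+1\le2k$. W.h.p. this compression has operator norm $\lesssim r$, and $|\tilde Xu_0|\lesssim\sqrt nR$.

Decompose $v\in V$ as $v_{\mathcal W}+v_\perp$. Then $|u_0^\top\tilde Qv_{\mathcal W}|\lesssim rR\rho$. Since $u_0^\top Kv_\perp=0$,
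$$u_0^\top\tilde Qv_\perp=\big\langle n^{-1}(I-\omega\omega^\top)\tilde Z^\top A\tilde Xu_0,\ v_Z\big\rangle .$$
Given $(\mathcal F_1,\zeta)$, both $A\tilde Xu_0$ and $V$ are fixed. The first vector in the inner product is then centered Gaussian with covariance $\preceq C(R^2/n)I$. By Fact 1 and (10), w.h.p.,
$$\sup_V|u_0^\top\tilde Qv|\lesssim rR\rho+\frac R{\sqrt n}\big(w(V_Z)+\sqrt k\rho\big)\lesssim\bar rR\rho.\tag{12}$$

**Step 4: conclusion.** By (11) and (12),
$$\sup_V|u_0^\top Qv|\le C(M^{-1}+M^{-2})\rho^2\le\rho^2/2$$
for a large enough constant $M$. Assume (H) and $\mathcal E>0$.

If $|\hat u|\le4|u_0|$, then $\hat u\in RS$, and (4) and (8) give $D(\hat u)\lesssim\rho^2+(r\mathcal E+B\mathcal E^2)^2$. Since $R\lesssim\mathcal E$ and $2^jr\lesssim R/\hat\sigma$, this is the claimed bound.

If $|\hat u|>4|u_0|$, then $|\hat u-u_0|\asymp\mathcal E$, and Theorem 1 forces $\sqrt r+B\mathcal E\gtrsim1$. Hence $r+B\mathcal E\gtrsim1$, and the claim follows from $\|\hat u-u_0\|_K\le\mathcal E$. ∎

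**Proof of the Corollary.** (a) Take $m=1$, with $U_i$ the standardized index (any whitened coordinate if $\beta^*=0$). We have $|\xi_i|\le1$ and $\mathbb E\xi_1^2=\mathbb Ea_1\ge1/B_3$. So $\hat\sigma\gtrsim1$ w.h.p., by Hoeffding's inequality. Also $a_i$ is a function of $U_i$, and $\mathbb E[\xi_i\mid U_i]=0$. The variables $a_i\xi_iU_i$ are therefore centered and sub-Gaussian, and $\Delta\lesssim r$ w.h.p. Apply Theorem 2.

(b) Here (H) always holds, and $B=\Delta=0$. Comparing the surrogate at $u_0$ and at $0$ gives $\frac12|u_0|^2\le\langle z,u_0\rangle$. By Fact 1 applied conditionally on $\xi$, the right side is $\lesssim\hat\sigma r|u_0|$ w.h.p. For $r\le c$, Theorem 1 gives $\mathcal E\lesssim|u_0|\lesssim\hat\sigma r$. Apply Theorem 2. ∎

## 7. Proof of Theorem 3

After the change of variables, $X$ has independent entries and is independent of $(\xi,a)$, and $K=(\mathbb Ea_1)I$. Let $\mathcal L=\log(3np)$. If $\mathcal L>n$, then $\mathcal LR/\sigma\ge1$ and the claim is trivial, so assume $\mathcal L\le n$.

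After multiplying $R$ by a constant, (H) and $\mathcal E\le R$ imply $\hat u,u_0\in RS$. We may assume that $F_R$ is defined, since otherwise this event is empty. For a large constant $M$, put
$$\rho=\frac{M\mathcal LR^2}{\alpha\sigma}\ \ge\ \frac{M\mathcal LrR}{\alpha}.$$

Let $x_1,\dots,x_p$ be the columns of $X$. By Bernstein's inequality, with probability at least $1-C/n$,
$$\max_j|x_j|^2\lesssim n,\qquad\max_j|n^{-1}x_j^\top Ax_j-\mathbb Ea_1|\lesssim\sqrt{\mathcal L/n}.\tag{13}$$
On this event $\|Q\|_{op}\lesssim p$.

**Step 1: rounding the score.** For a discrete design, conditioning on $z$ could reveal all of $X$. We therefore round each coordinate of $z$ down to a multiple of $\sigma/(np)^2$, and call the result $\bar z$. Since $\sigma\le R\sqrt n$, we have $|z-\bar z|\le R/(np)$. Thus $|D_z-D_{\bar z}|\le2R^2/n$ wherever these are finite.

Let $\bar u=P_R(\bar z)$ and $V=V(\bar z,\rho)$. If $\hat u,u_0\in RS$, then $|u_0-\bar u|\lesssim R/(np)$. On (13), replacing $(z,u_0)$ by $(\bar z,\bar u)$ in (4) costs $O(R^2/n)$. Hence
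$$D_{\bar z}(\hat u)\le|\bar u^\top Q(\hat u-\bar u)|+C(rR+BR^2)^2 .$$
By (8), it suffices to prove that, with probability at least $1-\alpha-C/n$,
$$\sup_V|\bar u^\top Qv|\le\rho^2/2.\tag{14}$$

**Step 2: the width of $V$.** Draw $N=\lceil n\rho^2/R^2\rceil\le2n\rho^2/R^2$ new observations, and let $y=n^{-1}\sum_{i=n+1}^{n+N}\xi_iX_i$. The vector $z+y$ is the average of $(1+N/n)\,n^{-1}\sum_{i\in I}\xi_iX_i$ over all $n$-element subsets $I$ of $\{1,\dots,n+N\}$. By Jensen's inequality and Fact 1,
$$\mathbb EF_R(z+y)-\mathbb EF_R(z)\le\mathbb E\big[F_R((1+\tfrac Nn)z)-F_R(z)\big]\le\frac{NR}n\,\mathbb E\sup_S\langle z,\theta\rangle\lesssim\frac{NR\sigma r}n\lesssim\rho^2.$$
Since $y$ is centered and independent of the original data, (7) gives $\mathbb E\sup_V\langle y,v\rangle\lesssim\rho^2$.

We next compare $y$ with a vector $\varepsilon$ of independent signs. If $x$ is a centered real random variable and $0<b\le\mathbb E|x|/2$, then
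$$\mathbb E\phi(x)\ge\tfrac12\big(\phi(b)+\phi(-b)\big)\quad\text{for every convex }\phi.$$
Indeed, $\mathbb E[x\mid\mathbf 1_{x>0}]$ is centered and lies outside $(-b,b)$, where $\phi$ lies above the line through its values at $\pm b$.

Given the new scores $\xi'=(\xi_i)_{i>n}$, the coordinates $y_j$ are independent and centered. Their standard deviations and $\psi_2$ norms are both of order $|\xi'|/n$, so $\mathbb E[|y_j|\mid\xi']\gtrsim|\xi'|/n$. Also $\mathbb E|\xi'|\ge\sqrt N\,\mathbb E|\xi_1|\gtrsim\sigma\sqrt N$. Applying the comparison one coordinate at a time,
$$\frac{\sigma\sqrt N}n\,\mathbb E\sup_V\langle\varepsilon,v\rangle\lesssim\rho^2.$$
The contraction principle gives $w(V)\lesssim\sqrt{\mathcal L}\,\mathbb E_\varepsilon\sup_V\langle\varepsilon,v\rangle$. Therefore
$$\mathbb E\,w(V)\lesssim\sqrt{n\mathcal L}\,\rho R/\sigma.\tag{15}$$

**Step 3: the design given the rounded score.** Let $\mathcal G=\sigma(\xi,a,\bar z)$. Both $\bar u$ and $V$ are $\mathcal G$-measurable. The columns $x_j$ remain independent given $\mathcal G$, because $\bar z_j$ depends only on $(\xi,x_j)$.

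Let $\pi_j$ be the conditional probability, given $(\xi,a)$, of the observed value of $\bar z_j$. Let $\Omega=\{\min_j\pi_j\ge e^{-5\mathcal L}\}\in\mathcal G$. Chebyshev's inequality gives $\mathbb P(|z_j|>\sigma p)\le1/(np^2)$. When $|z_j|\le\sigma p$, there are at most $4n^2p^3$ possible values of $\bar z_j$. Hence $\mathbb P(\Omega^c)\le2/(np)$.

Write $X=\bar X+X^\circ$ with $\bar X=\mathbb E[X\mid\mathcal G]$, and denote the columns by $\bar x_j$ and $x_j^\circ$. On $\Omega$, the conditional law of $x_j$ has density at most $e^{5\mathcal L}$ with respect to its original law. Under the original law, $x_j$ is $C$-sub-Gaussian and $\mathbb Ee^{c|x_j|^2}\le2^n$. So on $\Omega$, conditionally on $\mathcal G$,
$$|\bar x_j|\lesssim\sqrt{\mathcal L},\qquad x_j^\circ\text{ is centered and }C\sqrt{\mathcal L}\text{-sub-Gaussian},\qquad\mathbb E[|x_j^\circ|^2\mid\mathcal G]\lesssim n.\tag{16}$$

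**Step 4: terms involving $\bar X$.** Put $\Gamma=w(\bar XS)$, and note that $\sup_S|\bar X\theta|\lesssim\Gamma$. By (16) and Cauchy–Schwarz,
$$\mathbb E\max_j|\bar x_j|\lesssim\sqrt{\mathcal L}+\sqrt{np\,\mathbb P(\Omega^c)}\lesssim\sqrt{\mathcal L}.$$
Given $(\xi,a)$, the $\bar x_j$ are independent and centered. With an independent $g\sim N(0,I_n)$, symmetrization and contraction give
$$\mathbb E\Gamma=\mathbb E\sup_S\sum_j\theta_j\langle\bar x_j,g\rangle\le2\,\mathbb E\max_j|\langle\bar x_j,g\rangle|\cdot\mathbb E\sup_S\langle\varepsilon,\theta\rangle\lesssim\mathcal L\sqrt k.$$
So $\Gamma\lesssim\mathcal L\sqrt k/\alpha$ outside an event of probability $\alpha/3$. For $v\in2RS$,
$$\bar u^\top(X^\top AX-X^{\circ\top}AX^\circ)v=\langle A\bar X\bar u,\bar Xv\rangle+\langle X^{\circ\top}A\bar X\bar u,v\rangle+\langle AX^\circ\bar u,\bar Xv\rangle.$$
The first term is $O(R^2\Gamma^2)$. On $\Omega$, given $\mathcal G$, the vector $X^{\circ\top}A\bar X\bar u$ is $C\sqrt{\mathcal L}R\Gamma$-sub-Gaussian, and $AX^\circ\bar u$ is $C\sqrt{\mathcal L}R$-sub-Gaussian. By Fact 1, the suprema of the absolute values of the last two terms have conditional expectation $\lesssim R^2\Gamma\sqrt{\mathcal Lk}$.

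Apply Markov's inequality at level $\alpha/3$. The contribution of these three terms to (14) is then
$$\lesssim(\mathcal LrR/\alpha)^2\le\rho^2/M^2.$$

**Step 5: the centered part.** It remains to treat $n^{-1}X^{\circ\top}AX^\circ-K$. By (13) and (16), its diagonal entries are $O(\sqrt{\mathcal L/n})$. Their contribution to (14) is $\lesssim\sqrt{\mathcal L/n}\,R\rho\le\rho^2/M$.

For the off-diagonal part we use standard decoupling [V, §6.1]. For $J\subset\{1,\dots,p\}$ let $y_J=\sum_{l\notin J}\bar u_lx_l^\circ$. Averaging over a uniformly random $J$,
$$\sum_{j\ne l}v_j\bar u_l\langle x_j^\circ,Ax_l^\circ\rangle=4\,\mathbb E_J\sum_{j\in J}v_j\langle x_j^\circ,Ay_J\rangle.$$
On $\Omega$, (16) gives $\mathbb E[|y_J|\mid\mathcal G]\lesssim\sqrt nR$. Given $\mathcal G$ and $y_J$, the vector $(\mathbf 1_{j\in J}\langle x_j^\circ,Ay_J\rangle)_j$ is $C\sqrt{\mathcal L}|y_J|$-sub-Gaussian. By Fact 1 and (15),
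$$\mathbb E\Big[\mathbf 1_\Omega\sup_V\Big|\frac1n\sum_{j\ne l}v_j\bar u_l\langle x_j^\circ,Ax_l^\circ\rangle\Big|\Big]\lesssim\sqrt{\frac{\mathcal L}n}\,R\,\mathbb Ew(V)\lesssim\frac{\mathcal L\rho R^2}\sigma=\frac{\alpha\rho^2}M.$$
By Markov's inequality at level $\alpha/3$, this part contributes $\lesssim\rho^2/M$.

In total, the left side of (14) is at most $C\rho^2/M$ with probability at least $1-\alpha-C/n$, where $C$ does not depend on $M$. Taking $M$ large proves (14). ∎

## 8. Proof of Theorem 4

Let $\ell(y,t)=(y-t)^2/2$. The design matrix is $X=(x_1,x_2,Z)$, where $x_1,x_2\in\mathbb R^n$ are independent Rademacher vectors, independent of $Z$. For a symmetric convex body $\mathcal B$ in the unit ball, put $\mu(y)=\sup_{\theta\in\mathcal B}\langle y,Z\theta\rangle_n$.

In both models below, $x_2$ is independent of $(x_1,Y)$, $|Y_i|\le1$, $w(\mathcal B)\lesssim\sqrt n$, and $\sup_{\mathcal B}\|Z\theta\|_n=O_P(1)$. The key property is
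$$\mu(Y)=\tfrac12+O_P(n^{-1/2}),\qquad\mu(Y-\epsilon x_1)=\tfrac12+\tfrac\epsilon2+O_P(n^{-1/2}).\tag{17}$$

*Model (a).* Let $Z$ be an $n\times4^n$ Rademacher matrix and $\mathcal B$ the unit $\ell_1$ ball. Let $Y_i$ be independent of the design and equal to $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. With probability at least $1-2^ne^{-2^n}$, every sign vector is a column of $Z$, and then $\mu(y)=n^{-1}\sum_i|y_i|$. Since $\mathbb E|Y_i|=\frac12$ and $\mathbb E|Y_i-\epsilon x_{1i}|=\frac{1+\epsilon}2$, (17) follows.

*Model (b).* Let $\delta_i\sim\mathrm{Bernoulli}(\frac12)$ and $g_i\sim N(0,I_n)$ be independent of each other and of $x_1,x_2$. Put $Z_i=\sqrt2\,\delta_ig_i$ and $Y_i=(1-2\delta_i)x_{1i}$. Let $\mathcal B$ be the Euclidean ball of radius $\frac12$. The design is isotropic, (A) holds with $L=\sqrt2$, and $\mathbb E[Y_iX_i]=0$.

Given $(\delta,x_1)$, the vector $Z^\top Y$ is $N(0,2\sum_i\delta_i\,I_n)$. So $\mu(Y)=|Z^\top Y|/(2n)=\frac12+O_P(n^{-1/2})$. On rows with $\delta_i=1$ we have $Y_i-\epsilon x_{1i}=(1+\epsilon)Y_i$. Hence $\mu(Y-\epsilon x_1)=(1+\epsilon)\mu(Y)$, which gives (17).

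*The penalty.* The set
$$\mathcal C=\{(b,\ \epsilon^{3/2}t,\ \epsilon^2t\theta):0\le b\le\epsilon,\ 0\le t\le1,\ \theta\in\mathcal B\}$$
is compact and convex, and contains $0$. On $\mathcal C$, let $h$ be the linear function $-2b+(\frac12+\frac\epsilon4)\epsilon^2t$. Set $h=+\infty$ elsewhere. Let $T=\mathcal C\cap\{b=\epsilon\}$. Points of $T$ have norm in $[\epsilon,2\epsilon]$, and $\sqrt n\,r_n\le2+\epsilon w(\mathcal B)$. So $r_n\lesssim\epsilon$.

On $\mathcal C$, the derivatives in $b$ of the empirical loss and of its quadratic surrogate are at most $1+O_P(\epsilon)$. The penalty has slope $-2$ in $b$. So with probability tending to one, both minimizers have $b=\epsilon$. This gives (H) and $2\epsilon\le\mathcal E\le4\epsilon$.

*The two minimizers.* Fix $b=\epsilon$, and subtract from each objective its value at $t=0$. Note that $n^{-1/2}=o(\epsilon^{3/2})$, and that $\langle Y,x_2\rangle_n$ and $\langle x_1,x_2\rangle_n$ are $O_P(n^{-1/2})$.

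By (17), the surrogate objective is at least
$$t\Big[\epsilon^2\big(\tfrac12+\tfrac\epsilon4-\mu(Y)\big)-\epsilon^{3/2}\langle Y,x_2\rangle_n\Big]=t\epsilon^3\big(\tfrac14+o_P(1)\big).$$
So $\eta=(\epsilon,0,0)$ with probability tending to one.

The empirical objective equals
$$\big(\tfrac12+\tfrac\epsilon4\big)\epsilon^2t-t\big\langle Y-\epsilon x_1,\ \epsilon^{3/2}x_2+\epsilon^2Z\theta\big\rangle_n+\frac{t^2}2\big\|\epsilon^{3/2}x_2+\epsilon^2Z\theta\big\|_n^2 .$$
By (17), its minimum over $\theta$ is $\epsilon^3\big(t^2/2-t/4+o_P(1)\big)$, uniformly in $t\in[0,1]$. Every minimizer therefore has $t=\frac14+o_P(1)$. The last block of $\hat\beta$ has norm at most $\epsilon^2$, so $|\hat\beta-\eta|=(\frac14+o_P(1))\epsilon^{3/2}$. ∎
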